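# Slowest dynamics of the $k$-core pruning process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how slow the $k$-core pruning process can be in an uncorrelated random network, for any $k\ge3$ and any degrees. In an infinite network, the known critical behavior is the case $m=2$ of a family labeled by an even integer $m$. At distance $\delta$ from the threshold, the characteristic times diverge as $|\delta|^{-(1-1/m)}$, with amplitude ratio $2\pi/\sin(\pi/m)$. Every even $m$ occurs. For a network of $N$ nodes we prove a bound that holds for all degree sequences: the pruning lasts $y\sqrt N$ steps with probability at most $3e^{-cy^2}$. The order $\sqrt N$ is attained, and in sparse networks this requires the degree distribution to approach $P(q)\propto1/[q(q-1)(q-2)]$. If the degrees do not exceed $\Delta>k$, the largest mean duration is of exact order $N^\theta$, with $\theta=(\Delta-k)/[2(\Delta-k)+1]$. The familiar plateau exponent $1/3$ is thus the first term of the sequence $1/3,2/5,3/7,\dots$, whose limit $1/2$ cannot be exceeded.

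## I. Introduction

The $k$-core of a network is its largest subgraph with minimum degree at least $k$ [1]. It is found by pruning: all nodes of degree below $k$ are deleted simultaneously, and this step is repeated as long as possible. For $k\ge3$ the core typically appears through a hybrid transition [2,3], near which the pruning becomes very slow. The number of steps is both the running time of a parallel algorithm and the duration of a simple failure cascade.

Baxter *et al.* [4] described this slowing down in infinite uncorrelated networks. They found that the plateau duration below the threshold and the relaxation time above it diverge as an inverse square root, with amplitude ratio $2\pi$. At the threshold the damage decays as $1/t^2$. Shi *et al.* [5] reduced the evolution equations to a one-dimensional map, and Iwata and Sasa [6] had related an asynchronous version of the process to a saddle-node bifurcation.

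For finite networks, simulations and scaling arguments give a critical duration $N^{1/3}$, both for $k$-cores and for interdependent networks [7–10]. Rigorous estimates concern Erdős–Rényi graphs and hypergraphs [11–13]. Within $N^{-1/2+\epsilon}$ of their threshold, Gao [13] proved the upper bound $O(N^{3/4+\epsilon})$. These results concern Poisson degrees or an ordinary, quadratic bottleneck. Other degree distributions [14] and mixtures of thresholds [15] are known to produce different static transitions.

In this paper we treat all degree sequences at once. We prove that the pruning of an uncorrelated network ends within $O(\sqrt N)$ steps, show that this order is attained, and identify the only degree distribution that attains it. We also find the exact order of the longest duration for each maximum degree $\Delta>k$. In the infinite network we obtain the critical laws for a bottleneck of any order, and show that all even orders occur in ordinary $k$-core pruning.

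We use two existing tools. The exponential clocks of Sec. II are those of Janson and Luczak [16]. Bounding a number of generations by a sum of reciprocal queue lengths is due to Addario-Berry [17]. Our square-root bound is analogous to the universal bounds on the height of random trees [17,18]. For trees the queue has exchangeable increments, whereas here its drift changes with time in a way set by the degrees, so a different argument is needed.

Section II sets up the evolution equations. Section III treats the three regimes of the infinite network, and Sec. IV presents our main results, on finite networks. The proofs are completed in the appendices.

## II. Evolution equations

We fix $k\ge3$ and use the configuration model. Node $v$ has $q_v$ stubs, and the $M=\sum_vq_v$ stubs are paired uniformly at random. Loops and multiple edges are allowed; simple graphs are discussed in Sec. IV C.

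Let $T$ be the number of pruning steps that delete at least one edge, and let $E_t$ be the number of edges deleted in the first $t$ steps. The symbols $C$ and $c$ denote positive constants that may change from line to line. They depend only on $k$ unless stated otherwise.

### A. Exact equations for a finite network

Call a node and its stubs *light* if its current degree is below $k$, and *heavy* otherwise. Heavy nodes of degree exactly $k$ are *corona* nodes.

We reveal the pairing during the pruning. The light stubs wait in a first-in, first-out queue. In one *move* we take the first stub, choose its partner uniformly among all other stubs, and delete both. If the partner's node becomes light, its $k-1$ remaining stubs join the queue.

Let $L$ be the queue length and $n_q$ the number of nodes of degree $q\ge k$. The state $(L,n_k,n_{k+1},\dots)$ is a Markov chain, and each of its states is an admissible initial condition. After $j$ moves there are $M_j=M-2j$ stubs, and

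$$
L_{j+1}-L_j=\begin{cases}-2&\text{with probability }(L_j-1)/(M_j-1),\\ k-2&\text{with probability }kn_k/(M_j-1),\\ -1&\text{otherwise.}\end{cases}\tag{1}
$$

The process ends at the first move $J$ with $L_J=0$. Each node supplies at most $k-1$ light stubs, so $J\le(k-1)N$.

A pruning step that starts with $\ell$ light stubs consists of the moves that delete these stubs. It contains between $\ell/2$ and $\ell$ moves, during which $L_j\le(k-1)\ell$. It therefore contributes at least $1/[2(k-1)]$ to the sum

$$
W(w)=\sum_{0\le j<\min(w,J)}\frac1{L_j}.\tag{2}
$$

Consequently,

$$
t\le2(k-1)\,W(E_t)\qquad\text{for all }t\le T.\tag{3}
$$

### B. Mean trajectory and fluctuations

We introduce an auxiliary time $s$ by letting each possible partner be chosen at unit rate. Equivalently, every stub of an initially heavy node carries an independent exponential clock of rate 1. Its ring causes a move if the node is still heavy. Moves between two light stubs occur separately, at rate $L-1$. Let $s_e$ be the time at which the process ends.

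The number $D_v(s)$ of stubs of $v$ that have not rung is binomial with parameters $q_v$ and $x=e^{-s}$. The numbers of heavy and corona stubs are

$$
H=\sum_vD_v\mathbf 1[D_v\ge k],\qquad K=k\sum_v\mathbf 1[D_v=k].
$$

Let $\xi(s)$ be the sum of the jumps $-1$ and $k-2$ generated by the clocks. Its drift is $G=(k-1)K-H$. These quantities depend only on the clocks, and we define them for all $s$, even beyond $s_e$. If $\Lambda(s)$ counts the moves between light stubs, then

$$
L(s)=L_0+\xi(s)-2\Lambda(s),\qquad s\le s_e.\tag{4}
$$

Let $B_{n,r}(x)$ be the probability that a binomial variable with parameters $n$ and $x$ is at least $r$. With the initial weights $Q(q)=qn_q/M$, we have $\langle H\rangle=MxF(x)$, where

$$
F(x)=\sum_{q\ge k}Q(q)B_{q-1,k-1}(x).\tag{5}
$$

Since $d\langle H\rangle/ds=-\langle G\rangle-2\langle H\rangle$, the function

$$
\lambda(s)=Mx\,[x-F(x)]\tag{6}
$$

satisfies $\lambda'=\langle G\rangle-2\lambda$ and $\lambda(0)=L_0$. The deviation $R=L-\lambda$ therefore obeys

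$$
R(s)=\mu(s)+\int_0^s\bigl(G-\langle G\rangle-2R+2\bigr)ds',\qquad s\le s_e.\tag{7}
$$

Here $\mu$ is a martingale whose jumps have size at most $k$ and rate at most $M$.

The drift $G(s)$ depends on at most $M$ independent indicators, each of variance at most $s$. Changing one of them changes $G$ by at most $k^2$. The Efron–Stein inequality gives $\operatorname{Var}G\le k^4Ms$. Applying Doob's and Gronwall's inequalities to Eq. (7), we obtain

$$
\Bigl\langle\sup_{s'\le\min(s,s_e)}R(s')^2\Bigr\rangle\le CMs\qquad(s\le s_0),\tag{8}
$$

where $C$ depends only on $k$ and $s_0$. No assumption on the degrees has been made.

## III. Three regimes in an infinite network

Consider an infinite network with degree distribution $P(q)$ and finite mean degree, so that $Q(q)=qP(q)/\langle q\rangle$. Before the pruning, we retain each edge with probability $p$. For Erdős–Rényi graphs this is equivalent to varying $\langle q\rangle$. According to Ref. [5], the fraction $S_t$ of nodes surviving $t$ steps is given by

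$$
x_0=p,\qquad x_{t+1}=pF(x_t),\qquad S_{t+1}=\sum_qP(q)B_{q,k}(x_t).\tag{9}
$$

The threshold satisfies $1/p_c=\sup_{0<x\le1}F(x)/x$. We put $\delta=1-p/p_c$.

### A. Pruning below, above, and at the threshold

Suppose that $p_c<1$ and that the supremum is attained at a single point $x_c$. Then $x_c<1$. The function $F$ is analytic for $|1-x|<1$, because $1-B_{q-1,k-1}(x)$ decays exponentially with $q$ in that disk. Hence

$$
\psi(x)\equiv1-\frac{p_cF(x)}x=a(x-x_c)^m\,[1+O(x-x_c)]\tag{10}
$$

for some $a>0$ and some even $m\ge2$. We call $m$ the order of the bottleneck.

Below the threshold, let $T_p$ be the plateau duration, defined as the time for $x_t$ to fall below $x_c/2$. Above it, let $\tau$ be the time constant of the exponential approach to the core. As $\delta\to0$, Appendix A gives

$$
\tau\simeq A|\delta|^{-(1-1/m)},\qquad T_p\simeq\frac{2\pi}{\sin(\pi/m)}\,A\,\delta^{-(1-1/m)},\tag{11}
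$$

where $A=1/(mx_ca^{1/m})$. At the threshold,

$$
S_t-S_{t+1}\propto t^{-m/(m-1)},\qquad1-b_t\simeq\frac m{(m-1)t}.\tag{12}
$$

Here the branching ratio $b_t$ is the ratio of successive decrements of $x_t$.

For $m=2$ these are the laws of Ref. [4]. The exponents for larger $m$ are familiar from the theory of intermittency [19]. We now show that the pruning realizes all of them.

### B. Degree distributions with flat bottlenecks

For $\Delta\ge k$, consider the normalized weights

$$
Q_\Delta(q)=\frac{k-2}{(q-1)(q-2)}\quad(k\le q<\Delta),\qquad Q_\Delta(\Delta)=\frac{k-2}{\Delta-2}.\tag{13}
$$

For these weights, Eq. (5) becomes

$$
F_\Delta(x)=xB_{\Delta-2,k-2}(x).\tag{14}
$$

Indeed, both sides equal $x^{k-1}$ for $\Delta=k$. When $\Delta$ increases by one, both sides increase by $\binom{\Delta-2}{k-3}x^{k-1}(1-x)^{\Delta-k+1}$. This follows from $B_{n+1,r}-B_{n,r}=\binom n{r-1}x^r(1-x)^{n-r+1}$.

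Thus $x-F_\Delta(x)$ is positive on $(0,1)$ and has a zero of order

$$
m=\Delta-k+1\tag{15}
$$

at $x=1$. For even $m$, choose $x_c$ slightly below 1 and put $F(x)=F_\Delta(x/x_c)/F_\Delta(1/x_c)$.

The polynomials $B_{q-1,k-1}$ with $k\le q\le\Delta$ form a basis of the span of $x^{k-1},\dots,x^{\Delta-1}$. The coefficients of $F$ in this basis sum to $F(1)=1$. They are positive by continuity from $x_c=1$, so they define a degree distribution. Since $m$ is even, $F(x)/x$ has a unique maximum at $x_c$, of order $m$, and $p_c=x_cF_\Delta(1/x_c)<1$. Every even order therefore occurs for every $k\ge3$.

In the limit $\Delta\to\infty$, the weights (13) tend to $Q_*(q)=(k-2)/[(q-1)(q-2)]$. This corresponds to the scale-free distribution

$$
P_*(q)=\frac{2(k-1)(k-2)}{q(q-1)(q-2)},\qquad q\ge k,\tag{16}
$$

for which $F(x)=x$ identically. It plays the role that the soliton distribution plays in erasure coding [20]. Every network satisfies $x_{t+1}\le(1-\delta)x_t$, and $P_*$ gives equality at all times.

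## IV. Duration of the pruning in a finite network

### A. Arbitrary degrees

Our main result is the following inequality. *For every degree sequence and all integers $t,w\ge1$,*

$$
\operatorname{Prob}(T\ge t,\ E_t\le w)\le3\exp(-ct^2/w),\tag{17}
$$

*where $c>0$ depends only on $k$.* In other words, a cascade that lasts $t$ steps is unlikely to have deleted much fewer than $t^2$ edges. Taking $w=(k-1)N$, we obtain

$$
\operatorname{Prob}\bigl(T\ge y\sqrt N\bigr)\le3e^{-cy^2},\qquad\langle T\rangle\le C\sqrt N.\tag{18}
$$

The proof is given in Appendix B. The degrees can shape the drift of the queue in many ways, but they cannot make it cancel the noise. The corona nodes removed before a short time interval shift the queue throughout that interval by a binomial random amount. The queue is therefore unlikely to come very close to zero and then recover. A recursion over scales turns this fact into Eq. (17).

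*The order $\sqrt N$ is attained.* Take the weights (13) with $\Delta=\lceil\ln^2N\rceil$, and add about $\sqrt N$ nodes of degree 1. For small $\gamma>0$ and large $N$, we then have $T\ge\gamma\sqrt N/4$ with probability at least $1-C\gamma$.

*No other limiting distribution attains it.* If $M\to\infty$ and the weights $Q(q)$, $q\ge k$, converge to limits that are not all equal to $Q_*(q)$, then

$$
\langle T\rangle=o(\sqrt M).\tag{19}
$$

In sparse networks, where $M=O(N)$, this is $o(\sqrt N)$. Both statements are proved in Appendix D.

### B. Bounded degrees

Let $T_{\max}(N,\Delta)$ be the largest value of $\langle T\rangle$ over all sequences of $N$ degrees not exceeding $\Delta$. *For each fixed $\Delta>k$ and large $N$,*

$$
cN^\theta\le T_{\max}(N,\Delta)\le CN^\theta,\qquad\theta=\frac{\Delta-k}{2(\Delta-k)+1},\tag{20}
$$

*where the constants depend on $k$ and $\Delta$.* There is no logarithmic correction. For $k=3$, the maximum degrees $4,5,6$ give $\theta=1/3,2/5,3/7$.

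The exponent has a simple interpretation. The flattest possible bottleneck has order $m=\Delta-k+1$. Over a time $s$, the mean queue then changes by $Ms^m$, while the noise is $\sqrt{Ms}$. The two are comparable at $s\sim M^{-1/(2m-1)}$. This corresponds to $M^{2\theta}$ moves, made in steps of about $M^\theta$ moves each.

The upper bound in Eq. (20) is proved in Appendix C, and the lower bound in Appendix D.

### C. Simple graphs

Conditioned on having no loops or multiple edges, the configuration model is a uniformly random simple graph with the given degrees. For $M\to\infty$, this condition has probability bounded away from zero if and only if $\sum_vq_v^2=O(M)$ [21].

For such sequences, Eqs. (17) and (18) hold for simple graphs with larger prefactors. In particular, $T=O(\sqrt N)$ in probability for Erdős–Rényi graphs with mean degree of order one. Both bounds in Eq. (20) also carry over, because the failure probability in our lower bound can be made arbitrarily small.

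Some restriction is necessary. For $k=2$, the degrees $(1,1,2,\dots,2)$ produce a path of length proportional to $N$ with positive probability, and pruning it takes of order $N$ steps. In a simple graph, adding $k-2$ nodes adjacent to all others turns this into an example for any $k$. Thus Eq. (18) needs both $k\ge3$ and the absence of strong correlations forced by hubs.

## V. Discussion and conclusions

We have found the slowest possible dynamics of $k$-core pruning in uncorrelated networks. The inverse square-root divergence, the $1/t^2$ relaxation, and the ratio $2\pi$ belong to the generic bottleneck. Suitable degree distributions produce bottlenecks of every even order, with the laws (11) and (12).

In a finite network, fluctuations limit this slowing down. With degrees at most $\Delta$, the longest mean duration is of order $N^{(\Delta-k)/[2(\Delta-k)+1]}$. Without a degree bound it is of order $\sqrt N$, and it is reached only near the distribution (16).

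We have not determined the best constants in these bounds, or the limiting distribution of $T$ in the slowest networks. It would also be interesting to know which other cascades with hybrid transitions obey Eq. (17).

## Appendix A: Passage through a bottleneck

By Eqs. (9) and (10), $x_{t+1}=x_t-h(x_t)$, where $h(x)=x[\delta+(1-\delta)\psi(x)]$. For small $|\delta|$ the iteration starts above $x_c$, since $x_c=p_cF(x_c)<p_c$. Put $y=x-x_c$.

Let $\delta>0$. For $|y|\le2y_0$ we have $h'=O(y_0+\delta)$. Hence, for each step in the window $|y|\le y_0$, the integral of $dx/h$ over that step is $1+O(y_0+\delta)$. The number of steps outside the window stays bounded as $\delta\to0$. Therefore

$$
T_p=[1+O(y_0+\delta)]\int_{-y_0}^{y_0}\frac{dy}{x_c(\delta+ay^m)}+O_{y_0}(1).
$$

We let $\delta\to0$ and then $y_0\to0$. The identity $\int_{-\infty}^\infty dz/(1+z^m)=2\pi/[m\sin(\pi/m)]$ gives the second formula in Eq. (11).

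For $\delta<0$, the iteration decreases to the largest zero of $h$, at $y\simeq(|\delta|/a)^{1/m}$. There $1/\tau=-\ln(1-h')\simeq mx_cay^{m-1}$, which is the first formula.

For $\delta=0$, the quantity $y_t^{1-m}$ increases by $(m-1)x_ca+o(1)$ per step. Hence $y_t^{m-1}\simeq1/[(m-1)x_cat]$. Equation (12) follows from $S_{t+1}-S_{t+2}\propto h(x_t)$ and $1-b_t\simeq h'(x_t)$.

## Appendix B: The square-root bound

### 1. A short queue rarely recovers

We first prove the following statement. *For every $\eta>0$ there is $\epsilon>0$ such that, for every initial state and every positive integer $u\le\epsilon M$,*

$$
\operatorname{Prob}\Bigl(J>3u,\ \min_{u\le j\le2u}L_j\le\epsilon\sqrt u\Bigr)\le\eta.\tag{B1}
$$

We may assume $u\ge\epsilon^{-2}$ and $L_0\le5u$, since otherwise the event is impossible. During the first $3u$ moves we then have $L_j\le3ku$ and $M_j-1\ge(1-7\epsilon)M\ge M/2$. Put $\alpha=\eta/(24k)$ and distinguish two cases.

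*Few corona nodes: $kn_k\le\alpha M$ initially.* A move increases $n_k$ by at most one. Each of the first $3u$ moves therefore hits a corona node with probability at most $2\alpha+6k\epsilon$.

On the event in Eq. (B1), the queue survives for $u$ moves after having length at most $u/2$. By Eq. (1), this requires at least $u/(2k)$ corona hits. Markov's inequality bounds the probability by $12k(\alpha+3k\epsilon)$, which is at most $\eta$ for small $\epsilon$.

*Many corona nodes: $kn_k>\alpha M$ initially.* Put $s_1=u/(2M)$ and $s_2=5u/(2M)$. The waiting times between moves can be taken to be independent exponentials with rates $M-2j-1$. By Chebyshev's inequality, except with probability $C\epsilon^2$, moves $u$ to $2u$ fall in $(s_1,s_2)$ and move $3u$ falls after $s_2$. It therefore suffices to consider the event that the process is still running at $s_2$, has made fewer than $3u$ moves, and satisfies

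$$
0<\min_{[s_1,s_2]}L\le\epsilon\sqrt u.\tag{B2}
$$

Introduce the martingale $\nu=\Lambda-\int(L-1)\,ds$. Since $\lambda=L_0+\langle\xi\rangle-2\int\lambda\,ds$, Eq. (4) gives

$$
L-\bigl(\lambda+\xi-\langle\xi\rangle\bigr)=-2\int_0^s(R-1)\,ds'-2\nu.\tag{B3}
$$

Stop at the earliest of $s_2$, $s_e$, and move $3u$. Then $\langle\sup\nu^2\rangle\le12kus_2\le C\epsilon u$, and Eq. (8) gives $\langle\sup|R|\rangle\le C\sqrt u$. The supremum of the absolute value of (B3) thus has mean at most $C\sqrt{\epsilon u}$. Except with probability $C\epsilon^{1/4}$, it is at most $\epsilon^{1/4}\sqrt u$, and then Eq. (B2) implies

$$
|X|\le2\epsilon^{1/4}\sqrt u,\qquad X\equiv\min_{[s_1,s_2]}\bigl(\lambda+\xi-\langle\xi\rangle\bigr).\tag{B4}
$$

The variable $X$ depends only on the independent clocks. An initial corona node contributes a single jump $k-2$ to $\xi$, at an exponential time of rate $k$. Condition on the clocks of all other nodes. Condition also on which initial corona nodes jump in $(s_1,s_2]$, and when.

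Each of the remaining $n'$ initial corona nodes jumps either before $s_1$ or after $s_2$. They do so independently, and the first alternative has probability

$$
\beta=\frac{1-e^{-ks_1}}{1-e^{-ks_1}+e^{-ks_2}}\in\Bigl[\frac{ks_1}2,\frac12\Bigr].
$$

Conditionally, $X$ is therefore a constant plus $k-2$ times a binomial variable with parameters $n'$ and $\beta$.

By Markov's inequality, $n'\ge n_k/2$ except with probability $2ks_2\le C\epsilon$. The binomial variance is then at least $\alpha u/16$, so each value has probability at most $C/\sqrt{\alpha u}$. At most $4\epsilon^{1/4}\sqrt u+1$ values satisfy Eq. (B4).

Collecting the terms, the probability in Eq. (B1) is at most $C\epsilon^{1/4}/\sqrt\alpha$. This is at most $\eta$ for small $\epsilon$.

### 2. Recursion over scales

Fix $\eta=1/25$ and a corresponding $\epsilon\le1/3$. Let $f(u)$ be the supremum of $\langle W(u)\rangle$ over states with $M\ge u/\epsilon$.

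Start from a state with $M\ge25u/\epsilon$. Divide the indices $j<25u$ into blocks $iu\le j<(i+1)u$, with $i=0,\dots,24$. At least $u/\epsilon$ stubs remain throughout. Call a block *low* if it contains some $j<J$ with $L_j\le\epsilon\sqrt u$.

For $i\ge1$, we apply Eq. (B1) at move $(i-1)u$ and obtain

$$
\operatorname{Prob}(\text{block }i\text{ is low})\le\eta+\operatorname{Prob}\bigl(iu<J\le(i+2)u\bigr).
$$

The last probabilities sum to at most 2. Including block 0, the mean number of low blocks is at most $1+24\eta+2<4$.

The terms of $W(25u)$ with $L_j>\epsilon\sqrt u$ sum to at most $25\sqrt u/\epsilon$. In a low block, the terms from the first low value onward have conditional mean at most $f(u)$, by the strong Markov property. Hence

$$
f(25u)\le\frac{25}\epsilon\sqrt u+4f(u).\tag{B5}
$$

Since $f(1)\le1$ and $4<\sqrt{25}$, induction gives $f(25^n)\le(25/\epsilon)5^n$. It follows that $\langle W(w)\rangle\le C\sqrt w$ whenever $M\ge25w/\epsilon$.

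For $M<25w/\epsilon$, divide the entire process into stages. A stage that starts with $M'\ge25/\epsilon$ stubs consists of $\lfloor\epsilon M'/25\rfloor$ moves. It contributes at most $C\sqrt{M'}$ on average and reduces $M'$ by at least a fixed factor. Once $M'<25/\epsilon$, the remaining contribution is bounded.

Summing the geometric series gives $\langle W(\infty)\rangle\le C\sqrt M\le C\sqrt w$. Thus, for every state and every $w\ge1$,

$$
\langle W(w)\rangle\le C_0\sqrt w.\tag{B6}
$$

### 3. Gaussian tail

From any state, $W(u)\ge2C_0\sqrt u$ has probability at most $1/2$. Each term of $W$ is at most 1. Restarting whenever the sum has grown by $2C_0\sqrt u$, we find

$$
\operatorname{Prob}\bigl[W(u)\ge n(2C_0\sqrt u+1)\bigr]\le2^{-n}.
$$

Hence there is $C_1\ge1$ such that $\langle\exp[W(u)/(C_1\sqrt u)]\rangle\le2$ for all states and all $u$.

For $1\le n\le w$, cover $w$ moves by $n$ blocks of length $u=\lceil w/n\rceil\le2w/n$. The Markov property gives

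$$
\operatorname{Prob}\bigl[W(w)\ge y\sqrt w\bigr]\le2^n\exp\Bigl(-\frac{y\sqrt n}{\sqrt2\,C_1}\Bigr).
$$

We may assume $y\le\sqrt w$, because $W(w)\le w$. Choose $n=\lfloor y^2/(8C_1^2)\rfloor$. The probability is then at most $e^{-n}\le3\exp[-y^2/(8C_1^2)]$, a bound that is trivially true if $n=0$. Together with Eq. (3), this proves Eq. (17).

## Appendix C: Upper bound for bounded degrees

Here the constants may depend on $\Delta$. We put $m=\Delta-k+1$, so that $\theta=(m-1)/(2m-1)$. We first show that, from every state with $M$ large,

$$
\operatorname{Prob}\bigl[W(\lceil M/4\rceil)\le CM^\theta\bigr]\ge\tfrac12.\tag{C1}
$$

These moves occur at rate at least $M/2-1$. With probability $1-O(1/M)$, they are completed, or the process ends, before $s=1$. It therefore suffices to consider times $s<1$.

### 1. Counting the bottlenecks

By Eq. (6),

$$
e^{ks}L(s)=M\varphi(x)+\rho(s),\qquad\varphi(x)=x^{2-k}-x^{1-k}F(x),
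$$

where $\rho=e^{ks}R$. The function $x^{1-k}F(x)$ is a polynomial of degree at most $m-1$. Hence $\varphi$ has the same $m$th derivative as $x^{2-k}$, and this has absolute value at least $m!$ on $(0,1]$. Every $m$th divided difference of $\varphi$ on $(0,1]$ thus has absolute value at least 1, whatever the degrees.

Stop $\rho$ at $\min(1,s_e)$. By Eqs. (7) and (8), it is a martingale with variance rate at most $CM$, plus an integral $\int g\,ds$ with $\langle\int g^2ds\rangle\le CM$. For any stopping time $\sigma$ and any $d>0$, it follows that

$$
\Bigl\langle\sup_{r\ge d}\frac{[\rho(\sigma+r)-\rho(\sigma)]^2}{r^2}\Bigr\rangle\le\frac{CM}d.\tag{C2}
$$

For the martingale, this follows from Doob's inequality on the ranges $2^nd\le r\le2^{n+1}d$. For the integral, it follows from the Cauchy–Schwarz inequality.

For $i=0,1,\dots$, define levels and spacings

$$
\ell_i=2^iM^\theta,\qquad d_i=\kappa(\ell_i/M)^{1/m},
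$$

with $\kappa$ a large constant. Fix $i$. Let $\sigma_0$ be the first time before $\min(1,s_e)$ at which $L\le\ell_i$. Let $\sigma_{n+1}$ be the first such time not earlier than $\sigma_n+d_i$.

Suppose that $\sigma_m$ exists. Take the $m$th divided difference of $e^{ks}L$ at the points $x=e^{-\sigma_n}$, $0\le n\le m$. Neighboring points are at least $(\sigma_{n+1}-\sigma_n)/e\ge d_i/e$ apart. Therefore

$$
M\le\frac{C\ell_i}{d_i^m}+\frac C{d_i^{m-1}}\max_{n<m}\frac{|\rho(\sigma_{n+1})-\rho(\sigma_n)|}{\sigma_{n+1}-\sigma_n}.
$$

The first term is at most $M/2$ for large $\kappa$, so the maximum is at least $cMd_i^{m-1}$. Applying Eq. (C2) at each $\sigma_n$ gives

$$
\operatorname{Prob}(\sigma_m\text{ exists})\le\frac C{Md_i^{2m-1}}=C\kappa^{1-2m}\,2^{-i(2m-1)/m}.
$$

For large $\kappa$, these probabilities sum over $i$ to at most $1/8$. Outside this exceptional event, for every $i$, all moves made from $L\le\ell_i$ lie in the intervals $(\sigma_n,\sigma_n+d_i]$ with $n<m$.

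### 2. Summing over levels

Each such interval contains at most $Md_i$ moves on average. Outside the exceptional event, the contribution of the terms with $L_j>\ell_0$ is therefore bounded by a variable of mean at most

$$
\sum_{i\ge1}\frac{2mMd_i}{\ell_i}\le C\Bigl(\frac M{\ell_0}\Bigr)^{1-1/m}=CM^\theta.
$$

At the lowest level, $Md_0=\kappa M^{2\theta}$. Except with probability $1/8$, each of its intervals contains at most $CM^{2\theta}$ moves. By Eq. (B6), applied at $\sigma_n$, that many moves contribute at most $CM^\theta$ on average. Markov's inequality now gives Eq. (C1).

Finally, let $U(M)$ be the maximum of $\langle W(\infty)\rangle$ over states with at most $M$ stubs and degrees at most $\Delta$. From a state with $M'\le M$ stubs, run the process until the sum exceeds $CM^\theta$, or $\lceil M'/4\rceil$ moves are made, or the process ends. By Eq. (C1), with probability at least $1/2$ the process has then ended or has at most $M/2$ stubs left. States with small $M'$ are covered by enlarging $C$. Hence

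$$
U(M)\le CM^\theta+1+\tfrac12\,[U(M)+U(M/2)].
$$

Iterating gives $U(M)\le CM^\theta$. Since $M\le\Delta N$, Eq. (3) yields the upper bound in Eq. (20).

## Appendix D: The slowest networks

### 1. Lower bounds

We treat two cases together: fixed $\Delta>k$ with $\theta$ as in Eq. (20), and $\Delta=\lceil\ln^2N\rceil$ with $\theta=1/2$.

Take $n_q=\lfloor NQ_\Delta(q)/q\rfloor$ for $k\le q\le\Delta$. Add $L_0$ nodes of degree 1, where $L_0$ is $\lceil N^\theta\rceil$ or the next integer, chosen to make $M$ even. The heavy nodes number at most $N/3$, and we complete the network with isolated nodes. Then $M=N[1+o(1)]$ and

$$
\lambda(s)=L_0x^2+Nx\,[x-F_\Delta(x)]+O(\Delta^2).
$$

Consider $s\le s_*=\gamma N^{2\theta-1}$, with $\gamma$ small. For fixed $\Delta$, Eq. (14) shows that the middle term is $O(Ns_*^m)=O(\gamma^mN^\theta)$. For $\Delta=\lceil\ln^2N\rceil$ it tends to zero. In both cases $|\lambda-L_0|\le L_0/4$ for large $N$.

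By Eq. (8), except with probability $C\gamma$, we also have $|R|\le L_0/4$ up to $\min(s_*,s_e)$. Then $L_0/2\le L\le3L_0/2$, so the process cannot end before $s_*$.

The first $Ns_*/2$ moves occur at rate at least $3N/4$. With probability tending to one, they are completed before $s_*$. Each pruning step starting before $s_*$ contains at most $3L_0/2$ moves. Thus

$$
\operatorname{Prob}\bigl(T\ge\gamma N^\theta/4\bigr)\ge1-C\gamma-o(1),
$$

which proves both lower bounds.

### 2. Uniqueness of the slowest distribution

Let $M\to\infty$ and $Q(q)\to\bar Q(q)$ for each $q\ge k$. Passing to a subsequence, we may assume that $\sum_{q\ge k}Q(q)\to\omega+\sum_{q\ge k}\bar Q(q)$. Here $\omega\ge0$ is the weight that escapes to infinite degrees. Then $F$ converges uniformly on each interval $[\eta,1]$, $\eta>0$, to

$$
\bar F=\omega+\sum_{q\ge k}\bar Q(q)B_{q-1,k-1}.
$$

This function is analytic on $(0,1)$. If $\bar F(x)\equiv x$, differentiation gives

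$$
\sum_{q\ge k}\bar Q(q)(q-1)\binom{q-2}{k-2}(1-x)^{q-k}=x^{2-k}.
$$

Comparing powers of $1-x$, we find $\bar Q=Q_*$.

Suppose now that $\bar Q\ne Q_*$, and fix a small $\eta>0$. Then $x-\bar F(x)$ has finitely many zeros in $[\eta,1-\eta]$. Cover these zeros and the range $x\ge1-\eta$ by finitely many open intervals of the time $s$, with lengths $d_i$ satisfying $\sum_i\sqrt{d_i}\le2\sqrt\eta$. We split $W(\infty)$ into three parts.

First, with probability tending to one, interval $i$ contains at most $2Md_i$ moves. By Eq. (B6), the contribution of these intervals is then bounded by a variable of mean at most $C\sqrt{\eta M}$.

Second, at the remaining times with $x\ge\eta$, we have $|\lambda|\ge c_\eta M$ for some $c_\eta>0$. By Eq. (8), with probability tending to one, $L\ge c_\eta M/2$ at all such times before $s_e$. These times contribute a bounded amount.

Third, while the process runs, $M_j-1$ drops by 2 at rate $M_j-1$. The mean number of stubs left at $x=\eta$, counted as zero if the process has ended, is therefore at most $1+M\eta^2$. By Eq. (B6) and Jensen's inequality, later times contribute at most $C\sqrt{1+M\eta^2}$ on average.

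Since $\eta$ is arbitrary, Eq. (3) shows that $T/\sqrt M\to0$ in probability. Equation (17) with $w=M/2$ gives uniform integrability, and Eq. (19) follows.
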